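# A short proof of the coarse Menger theorem for graphs excluding a near-outerplanar minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divoux, Nguyen, Scott and Seymour proved the coarse Menger conjecture for graphs that exclude a fixed near-outerplanar minor. This covers graphs of bounded path-width and series-parallel graphs. We give a short proof whose only external ingredient is Menger's theorem. It also improves their radius $(k\delta)^{4k\delta}c$ to $\big(O(\delta+\log k)\big)^{2k}c$, which is polynomial in $\delta$ for fixed $k$.

## 1. Introduction

Graphs are finite. Distances and balls are taken in $G$ unless another graph is named. An *$S$–$T$ path* is a path with one end in $S$ and the other in $T$.

The coarse Menger conjecture [2, 5] asserts that either there are $k+1$ $S$–$T$ paths pairwise at distance more than $c$, or $k$ balls of radius bounded in terms of $k$ and $c$ meet all $S$–$T$ paths. It is true for $k=1$ [2, 5]. It is false for $k\ge2$ [8], even in bounded tree-width.

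Let $H_h$ be the complete binary tree with $2^h$ leaves. Let $H_h^+$ be obtained from it by adding a path through the leaves from left to right. Since $H_h^+$ has maximum degree at most three, containing it as a minor is the same as containing a subdivision of it.

The main theorem of Divoux, Nguyen, Scott and Seymour [4, 3.1 and 6.1] says that, for $\delta\ge5$, the conjecture holds in graphs with no $H_\delta^+$ minor, with radius $(k\delta)^{4k\delta}c$. We know of no other proof. Later results either allow more than $k$ balls [3, 6] or assume that the cycle space is generated by short cycles [1]. We prove the following.

**Theorem 1.** *Let $\delta\ge1$ and $k,c\ge0$ be integers, and put*
$$d=5\big(\delta+\lceil\log_2(k+1)\rceil\big),\qquad \ell=(32d)^{2k}c .$$
*Let $G$ contain no subdivision of $H_\delta^+$, and let $S,T\subseteq V(G)$. Then either*

- *there are $k+1$ $S$–$T$ paths pairwise at distance more than $c$, or*
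- *there are at most $k$ balls of radius $\ell$ whose union meets every $S$–$T$ path.*

For $k\ge1$ and $\delta\ge5$ we have $32d\le160(\delta+k)\le(k\delta)^5$, so
$$\ell\le(k\delta)^{10k}c\le(k\delta)^{4k\delta}c.$$
For $k=0$ the radius is irrelevant. Thus Theorem 1 contains the theorem of [4], including its bound. Section 4 deduces the statements about near-outerplanar minors and path-width.

**What is new.** There are two main simplifications.

1. The proof in [4] makes paths nearly geodesic. This needs a multiscale construction [4, 4.1], which causes the exponential dependence on $\delta$. We instead minimise the number of pieces of small diameter into which a path can be cut. A simple greedy construction (Lemma 3) is then enough, and the same lemma also replaces [4, 4.2].
2. We use no augmenting sequences and no rerouting along them [4, 5.2, 5.3, 5.6, 5.7]. We build an auxiliary graph in which *any* disjoint $S$–$T$ paths give distant paths in $G$, and apply Menger's theorem to it.

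Attaching pendant paths to $S$ and $T$ also removes the boundary cases of [4].

**What is borrowed.** The induction on $k$, the leaps and barriers, the two-pass thinning, and the fact that at most two legs land close together come from [4]. So does the idea of adding short paths and controlling the process by an excluded binary tree. As we recall, the first version of [4] also used a greedy process like that in Lemma 3. Lemma 2 is the argument of [4, 3.2] with a sharper count. Minimal chains of small sets are familiar from the construction of quasi-arcs; see [7]. We prove everything that we use from these sources.

## 2. Two lemmas

**Lemma 2.** *Let $G,\delta,k,d$ be as in Theorem 1, with $k\ge1$, and let $P$ be a union of $k$ paths of $G$. If a subdivision $J\subseteq G$ of $H_d$ meets $P$ only in leaves, then fewer than half of its leaves lie in $P$.*

*Proof.* We prove the following for all $j\ge 0$, by induction on $h$.

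> Suppose a path $Q$ meets a subdivision $J$ of $H_h$ only in leaves, and in at least $n=4^j(3/2)^h$ of them. Then $J$ contains a subdivision of $H_j$, rooted at its vertex nearest the root of $J$, whose leaves lie on $Q$ in left-to-right order.

If $j=0$, take one leaf on $Q$. Otherwise $h\ge1$. Let $J_1,J_2$ be the two subdivisions of $H_{h-1}$ below the root. If one of them has at least $2n/3$ leaves on $Q$, apply induction to it. So we may assume that each has more than $n/3$.

Let $Q_1$ be the shortest initial segment of $Q$ containing at least $n/6$ leaves of one of them, say $J_1$. The remainder $Q_2$ of $Q$ contains more than $n/6$ leaves of $J_2$. Since $n/6=4^{j-1}(3/2)^{h-1}$, induction applies to $(J_1,Q_1)$ and $(J_2,Q_2)$ with $j-1$. Joining the two resulting trees through the root of $J$ proves the statement.

Since $G$ has no subdivision of $H_\delta^+$, each of the $k$ paths contains fewer than $4^\delta(3/2)^d$ leaves of $J$. Finally, $(4/3)^5>4$ gives $(4/3)^d\ge4^\delta(k+1)^2\ge 2k\,4^\delta$, so $k\,4^\delta(3/2)^d\le2^{d-1}$. ∎

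Let $Z$ be a set of vertices. A *$Z$-path* is a path with distinct ends in $Z$ and no other vertex in $Z$. A *$Z$-tree of depth $j\ge1$* is a subdivision of $H_j$ whose vertices in $Z$ are exactly its leaves. A *$Z$-tree of depth $0$* is a path, rooted at its first vertex, that meets $Z$ exactly in its last vertex.

**Lemma 3.** *Let $a,d\ge1$ be integers, let $G$ be any graph, and let $Z\subseteq V(G)$. Suppose $G$ has no $Z$-tree of depth $d$. Then $G$ has a subgraph $Y$ such that:*

- *$Y$ consists of $Z$ and some $Z$-paths of length at most $2da$;*
- *any $u,v\in V(Y)$ with $\operatorname{dist}_G(u,v)\le a$ are joined by a path of $Y$ that lies in the ball of $G$ with centre $u$ and radius $3da$.*

*Proof.* Let $Y_0$ be the edgeless graph on $Z$. As long as $G$ has a $V(Y_{t-1})$-path $M_t$ of length at most $a$ whose ends are at distance more than $4da$ in $Y_{t-1}$, put $Y_t=Y_{t-1}\cup M_t$. Each step adds an edge, so the process ends with some graph $Y$.

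For the second property, cut a shortest $u$–$v$ path of $G$ at its vertices in $Y$. Since the process has ended, the ends of each piece are joined in $Y$ by a path of length at most $4da$. These paths connect $u$ to $v$ and stay within distance $a+2da\le3da$ of $u$.

For the first property it suffices to show that
$$\operatorname{dist}_{Y_t}(v,Z)\le(d-1)a\quad\text{for all $t$ and all }v\in V(Y_t).\tag{$*$}$$
Indeed, shortest paths in $Y_{t-1}$ from the two ends of $M_t$ to $Z$ are then disjoint, and they extend $M_t$ to a $Z$-path of length at most $2da$.

Suppose $(*)$ first fails at $t=t_0$. For $t\le t_0$, all the distances in $(*)$ are at most $da$. We prove the following by induction on $j=0,\dots,d$.

> If $t\le t_0$ and $v\in V(Y_t)$ has $\operatorname{dist}_{Y_t}(v,Z)>(j-1)a$, then $Y_t$ contains a $Z$-tree of depth $j$ rooted at $v$, in which every path from $v$ has length at most $(d+j)a$.

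For $j=0$, take a shortest path to $Z$ in $Y_t$. For $j\ge1$ we have $v\notin Z$, so $v$ is an internal vertex of some $M_s$ with $s\le t$. Both ends of $M_s$ have distance more than $(j-2)a$ from $Z$ in $Y_t$, and hence in $Y_{s-1}$. Induction gives trees of depth $j-1$ in $Y_{s-1}$ rooted at these ends. They are disjoint, because their roots are more than $4da$ apart in $Y_{s-1}$. Together with $M_s$ they form the required tree.

The case $j=d$, $t=t_0$ contradicts the hypothesis. ∎

## 3. Proof of Theorem 1

The case $c=0$ is Menger's theorem and the case $k=0$ is trivial. Let $c,k\ge1$, and use induction on $k$. Assume that no $k$ balls of radius $\ell$ meet all $S$–$T$ paths. Put
$$r=3dc,\qquad a=5r=15dc.$$

Attach a new pendant path of length $r+1$ to each vertex of $S$, and another to each vertex of $T$. Replace $S$ and $T$ by the corresponding sets of free ends. This creates no subdivision of $H_\delta^+$ and changes no distance between old vertices. Our assumption persists, since a centre on a pendant path can be moved to its point of attachment. Distant paths in the new graph restrict to distant paths in the old one.

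So we may assume that $S$ and $T$ are disjoint sets of vertices of degree one, and that each $S$–$T$ path has distance more than $r$ from every vertex of $S\cup T$ other than its ends.

### Step 1. Straighten $k$ paths

Apply induction with $3da=45d^2c$ in place of $c$. The resulting radius is at most $(32d)^{2k-2}\cdot45d^2c\le\ell$, so we obtain $S$–$T$ paths $Q_1,\dots,Q_k$ pairwise at distance more than $3da$.

Let $Z$ be the set of their vertices. By Lemma 2 there is no $Z$-tree of depth $d$, so Lemma 3 gives a subgraph $Y$. By its second property, each $V(Q_i)$ lies in one component $Y_i$ of $Y$. The $Y_i$ are distinct, since every vertex of $Y$ is within distance $da$ of $Z$.

Choose a walk $P_i$ in $Y_i$ from the end of $Q_i$ in $S$ to its end in $T$. Divide its vertex sequence into consecutive *blocks*, each contained in a ball of $G$ of radius $3da$. Make these choices so that the number $m_i$ of blocks is minimum. Cutting out closed subwalks only shrinks blocks, so we may assume that $P_i$ is a path.

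Put $P=P_1\cup\dots\cup P_k$. For $v\in V(P_i)$, let $\tau(v)\in\{1,\dots,m_i\}$ be the number of its block. For $u,v\in V(P)$, put $\rho(u,v)=|\tau(u)-\tau(v)|$ if they lie on the same $P_i$, and $\rho(u,v)=\infty$ otherwise.

**(1)** *If $u,v\in V(P)$ and $\operatorname{dist}(u,v)\le a$, then $\rho(u,v)\le2$.*

By Lemma 3, $u$ and $v$ are joined by a path of $Y$ contained in a ball of radius $3da$. In particular they lie on the same $P_i$. If $\rho(u,v)\ge3$, replace the part of $P_i$ strictly between them by the interior of this path, taken as one block. This removes at least two blocks and adds at most one, contradicting minimality. This proves (1).

### Step 2. Choose sparse detours

The *height* of a vertex is its distance from $P$. For each vertex $v$ of height at most $r$, fix a shortest path from $v$ to $P$, and let $\pi(v)$ be its end in $P$. Vertices $v\in(S\cup T)\setminus V(P)$ have height more than $r$; for these put $\pi(v)=v$.

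Consider a path from $x$ to $y$ whose vertices all have height at least $r$, where $x$ has height $r$ or lies in $S$, and $y$ has height $r$ or lies in $T$. A *leap* consists of such a path, called its *body*, together with:

- the fixed path from $x$ to $P$, if $x$ has height $r$ (the *tail leg*);
- the fixed path from $y$ to $P$, if $y$ has height $r$ (the *head leg*).

The *tail* of the leap is $\pi(x)$ and its *head* is $\pi(y)$. The *foot* of a leg is its end in $P$. Legs at different ends, or of different leaps, count as distinct even if they coincide as paths.

A *barrier of width $w$* is a list of integer intervals $[b_i,b_i+w]$, for $1\le i\le k$, where the $i$th interval meets $\{1,\dots,m_i\}$. A vertex $v$ of $P_i$ is *before*, *in* or *after* the barrier according as $\tau(v)$ is below, in or above the $i$th interval. Vertices of $S\setminus V(P)$ are before every barrier, and vertices of $T\setminus V(P)$ are after every barrier.

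A leap *jumps* a barrier if its tail is before the barrier and its head is after it. A set of leaps jumps a barrier if one of its members does.

**(2)** *Every barrier of width $10$ is jumped by a leap.*

The vertices of $P_i$ in the barrier form at most $11$ consecutive blocks. So all vertices within distance $r$ of them lie in one ball of radius $66da+10+r\le1024d^2c\le\ell$. By our assumption, some $S$–$T$ path $Q$ has distance more than $r$ from all vertices in the barrier.

List in order the vertices of $Q$ at which $\pi$ is defined. None of their images is in the barrier. The first image is before it and the last is after it. Hence there are consecutive $x,y$ in the list with $\pi(x)$ before and $\pi(y)$ after.

If $x,y$ were adjacent and both had height at most $r$, then $\operatorname{dist}(\pi(x),\pi(y))\le2r+1\le a$, contrary to (1). All vertices of $Q$ strictly between $x$ and $y$ have height more than $r$. So each of $x,y$ either has height more than $r$, or has a neighbour that does and so has height exactly $r$. Thus $Q[x,y]$ is the body of the required leap. This proves (2).

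**(3)** *There is a set $\mathcal L$ of leaps that jumps every barrier of width $2$, such that:*

- *the feet of any two head legs have $\rho>4$, and so do the feet of any two tail legs;*
- *at most one member has no head leg.*

Suppose a set of leaps jumps every barrier of width $w+4$. We thin it as follows. Start with $f_1=\dots=f_k=1$. Choose a member that jumps the barrier with intervals $[f_i-w,f_i+4]$. If its head $v$ lies on some $P_i$, reset $f_i$ to $\tau(v)$ and repeat. Otherwise stop.

Each reset increases some $f_i$ by more than $4$. So the process stops, the chosen heads on $P$ pairwise have $\rho>4$, and only the last chosen leap has no head leg.

The chosen leaps jump every barrier $([b_i,b_i+w])_i$ of width $w$. To see this, take the first chosen leap whose head is after this barrier. It exists because the last head lies in $T\setminus V(P)$. When it was chosen, $f_i\le b_i+w$ for all $i$. Thus $f_i-w\le b_i$ for all $i$, and its tail is before the barrier.

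By (2), we can thin the set of all leaps with $w=6$. Then thin the result with $w=2$, exchanging $S$ with $T$ and reversing all directions. This proves (3).

From now on, leaps and legs are those of $\mathcal L$. Call two distinct legs *mates* if their feet have $\rho\le2$. Among any three legs, two are head legs or two are tail legs. Also, legs have length $r$, and $a=5r$. So (3) and (1) give:

**(4)** *Each leg has at most one mate. Distinct legs at distance at most $3r$ are mates. In particular, the head legs are pairwise disjoint.*

### Step 3. Merge detours that come close

**(5)** *There are disjoint connected subgraphs of $G$, called islands, such that:*

- *all their vertices have height more than $c$;*
- *the body of each leap lies in an island, to which its legs are said to belong;*
- *each island has distance more than $c$ from every other island, and from every leg that belongs to another island.*

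Let $U$ be the subgraph induced on the vertices of height more than $c$. Each leap meets $U$ in a connected graph; let $\Gamma$ be the union of these graphs. Form $U^*$ from $U$ by contracting each component of $\Gamma$ to a vertex, and let $Z^*$ be the set of these vertices.

We first check that $U^*$ has no $Z^*$-tree of depth $d$. Such a tree would give a subdivision of $H_d$ in $U$ that meets $\Gamma$ exactly in its leaves, with the leaves in distinct components of $\Gamma$. By (3), all but at most one of the leaves can be extended, through its component and down a head leg, to $P$. These extensions are disjoint by (4), contradicting Lemma 2.

Apply Lemma 3 to $U^*$ and $Z^*$, with $c$ in place of $a$. The resulting $Z^*$-paths lift to paths of $U$, which we call *links*. Each link has length at most $2dc$ and joins two different components of $\Gamma$. Let $\Gamma'$ be the union of $\Gamma$ and the links. By Lemma 3,
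$$\text{no path of $U$ of length at most $c$ joins different components of $\Gamma'$.}\tag{$\dagger$}$$

Call a vertex *low* if its height is at most $2c$. Repeatedly delete low vertices of degree one from $\Gamma'$. Each component stays connected and every body survives. The islands are the resulting components. The first two properties in (5) are clear.

We claim that *if $u$ is a low vertex of an island $B$, then two legs belonging to $B$ come within distance $r$ of $u$.*

If $u$ is on a link, put $u'=u$. Otherwise $u$ is on a leg, and we let $u'$ be the lowest vertex of that leg in $B$. It has degree at least two in $B$, so it also lies on a link or a second leg. In both cases $u'$ is low, is within distance $c$ of $u$, and lies on two legs or on a link.

If $u'$ lies on two legs, take those. If it lies on a link, the ends of the link have height at most $2c+2dc<r$, so they lie on legs. These legs are distinct, since they meet different components of $\Gamma$, and they come within distance $c+2dc\le r$ of $u$. Either way, the two legs meet the component of $\Gamma'$ containing $u$, so they belong to $B$. This proves the claim.

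Now suppose $\operatorname{dist}(u,v)\le c$, where $u$ lies in an island $B$, and $v$ lies in an island $B'\ne B$ or on a leg belonging to $B'$. By $(\dagger)$, a shortest $u$–$v$ path is not contained in $U$, so $u$ and $v$ are both low. By the claim, two legs of $B$ come within distance $r$ of $u$, and some leg of $B'$ comes within distance $r$ of $v$. These three legs are pairwise at distance at most $2r+c\le3r$, contrary to (4). This proves (5).

### Step 4. Apply Menger's theorem

A *joint* is either the subpath of $P$ between the feet of two mates, or the foot of a leg with no mate. Vertices in the same joint have $\rho\le2$. Ends of different joints have $\rho>2$ by (4). It follows that

**(6)** *any two vertices in different joints have $\rho>2$.*

Form a multigraph $F$ from $P$ as follows. Contract each joint to a vertex, and add a vertex for each island. For each leg, add an edge between its island and the joint containing its foot. Every vertex and edge of $F$ represents a connected subgraph of $G$. Let $S'$ and $T'$ be the sets of vertices of $F$ whose subgraphs meet $S$ and $T$ respectively.

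Suppose a set $X$ of at most $k$ vertices meets all $S'$–$T'$ paths of $F$. The images of $P_1,\dots,P_k$ are disjoint $S'$–$T'$ paths. So $X$ consists of one vertex from each, and contains no island. The vertices of $P$ represented by $X$ therefore all lie in some barrier of width $2$. By (3), a leap jumps this barrier.

Follow $P$ from $S$ to the tail of this leap, pass through its tail leg, island and head leg, and follow $P$ to $T$. If a leg is absent, start or finish at the island instead. This gives an $S'$–$T'$ walk in $F$ avoiding $X$, a contradiction.

By Menger's theorem, $F$ has disjoint $S'$–$T'$ paths $F_0,\dots,F_k$. Let $W_j$ be the union of the subgraphs represented by the vertices and edges of $F_j$. It is connected and meets both $S$ and $T$, so it contains an $S$–$T$ path. It remains to show that the $W_j$ are pairwise at distance more than $c$.

Suppose $u\in V(W_i)$ and $v\in V(W_j)$, with $i\ne j$ and $\operatorname{dist}(u,v)\le c$. A path of $F$ that uses a leg also contains its island and its joint. Hence, by (5), $u$ is not in an island of $F_i$, and $v$ is not in an island of $F_j$. So each lies on $P$ or on a leg of its own path. Moving down these legs gives $u'\in V(W_i\cap P)$ and $v'\in V(W_j\cap P)$ with $\operatorname{dist}(u',v')\le2r+c\le a$. By (1), $\rho(u',v')\le2$.

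A vertex of $P$ outside the joints is incident in $F$ only with its edges of $P$, and any $S'$–$T'$ path containing it uses all of those edges. So, walking along $P$ from $u'$ to $v'$, we can leave $W_i$ only at a joint of $F_i$, and enter $W_j$ only at a joint of $F_j$. Thus $P[u',v']$ meets two different joints, contrary to (6). This proves Theorem 1. ∎

## 4. Near-outerplanar minors and path-width

A graph is *near-outerplanar* if it has a plane drawing in which every face is incident with a vertex of the outer face.

**Corollary 4** ([4, 1.3]). *For every near-outerplanar graph $H$, the coarse Menger conjecture holds for graphs with no $H$ minor, with radius linear in $c$.*

*Proof.* By Theorem 1, it suffices to show that $H$ is a minor of some $H_\delta^+$, as observed in [4]. Let $O$ be the set of vertices on the outer face. Then $H-O$ is a forest, since a cycle avoiding $O$ would enclose a face incident with no vertex of $O$.

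Redraw $H$ in the closed upper half-plane so that it meets the boundary line exactly in $O$. Split each non-isolated vertex of $O$ into vertices of degree one, placed consecutively on the line. The result is a forest. Add a root above the drawing. By subdividing and adding edges, extend the forest to a rooted plane tree in which the vertices on the line are leaves. Uncontract edges until every vertex has at most two children.

For large $\delta$, the tree $H_\delta$ contains a subdivision of this tree in which the vertices on the line, and no others, are leaves of $H_\delta$, in the same order. Contracting subpaths of the leaf path of $H_\delta^+$ re-identifies the split vertices. So $H$ is a minor of $H_\delta^+$. ∎

Taking $H=K_4$ gives the result for series-parallel graphs. A graph containing a subdivision of $H_\delta$ has path-width at least $\delta/2$ [9]. So Theorem 1 applies to graphs of path-width at most $p$ with $\delta=2p+1$. This gives [4, 1.2] with a radius that is polynomial in $p$ for each fixed $k$.
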